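\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gr}{\on{gr}}
\newcommand{\pardeg}{\on{pardeg}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eva}{\boldsymbol{a}}
\newcommand{\evb}{\boldsymbol{b}}
\newcommand{\evc}{\boldsymbol{c}}
\newcommand{\evm}{\boldsymbol{m}}
\newcommand{\assa}{\eva\mapsto\boldsymbol{\alpha}}
\newcommand{\assb}{\evb\mapsto\boldsymbol{\beta}}
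\newcommand{\good}{\mathrm{vg}}
\newcommand{\hig}{\mathcal{H}iggs}
\newcommand{\con}{\mathcal{C}onn}

\title[A short proof of the parabolic correspondence]{A short proof of the semistable parabolic non-abelian Hodge correspondence on curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve in characteristic $p>0$. Shen has shown that the stack of parabolic connections on $C$ is a twisted form of the stack of parabolic Higgs bundles on the Frobenius twist $C'$, compatibly with semistability, for all $p$, all residue eigenvalues and all weights. We give a short self-contained proof. A single eigenspace decomposition yields the equivalence, the rule relating weights to residues, and the formula for parabolic degrees. The twisting torsor is obtained from a lifting argument on two affine charts. The proof needs no Azumaya algebras, Tsen's theorem, formal gluing or parahoric group schemes, and it assumes no earlier case of the correspondence.
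\end{abstract}

\maketitle

\section{Introduction}

\subsection{The correspondence over the complex numbers}
On a compact Riemann surface, non-abelian Hodge theory compares flat connections with Higgs bundles. Simpson \cite{Sim} extended it to punctured surfaces. There both kinds of objects carry parabolic structures, and the correspondence mixes the weights with the eigenvalues of the residues according to an explicit table.

\subsection{The correspondence in positive characteristic}
In characteristic $p$ the theory grew out of the Azumaya property of differential operators \cite{BMR} and the work of Ogus and Vologodsky \cite{OV}. For curves, Groechenig \cite{Gro} and Chen--Zhu \cite{CZ} showed that connections and Higgs bundles differ by a torsor over the Hitchin base. Semistability is preserved if one restricts to the ``very good'' part of this torsor \cite{dCGZ,HZ}. Logarithmic versions are due to Shen \cite{Sh18}, Li--Sun \cite{LS}, de Cataldo--Zhang \cite{dCZ} and Barz \cite{Barz}. Most recently, Shen \cite{Sh26} matched the semistable objects for arbitrary parabolic weights and residue eigenvalues. This is the theorem we reprove.

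\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $C$ be a smooth projective connected curve over $k$ with a marked point $q$, and let $(C',q')$ be the Frobenius twist. Choose an $\bF_p$-linear retraction $\sigma\colon k\to\bF_p$, and let $\nu(b)$ be the representative of $\sigma(b)$ in $\{-p+1,\dots,0\}$. Shen's table
\begin{equation}\label{eq:table}
\begin{array}{|c|c|c|}
\hline
 & \text{Higgs bundle on }C' & \text{connection on }C\\
\hline
\text{eigenvalue} & a=b^p-b & b\\
\hline
\text{weight} & \alpha=(\beta-\nu(b))/p & \beta\\
\hline
\end{array}
\end{equation}
defines a bijection $(b,\beta)\mapsto(a,\alpha)$ of $k\times[0,1)$.

An \emph{assignment} $\assa$ is a multiset of $n$ pairs $(a,\alpha)\in k\times[0,1)$. It prescribes the weights, the filtration type, and the eigenvalues of the residue on each graded piece. We write $\hig^{\assa}(C')$ and $\con^{\assb}(C)$ for the stacks of parabolic Higgs bundles and parabolic connections with given assignments. If the two assignments correspond under \eqref{eq:table}, both stacks lie over the part $A_{\eva}$ of the Hitchin base with residue eigenvalues $\eva$. Over $A_{\eva}$ there are also the Picard stack $\cP^o_{\eva}$ of line bundles of multidegree zero on the spectral curves, and the stack $\cH^{\good}_{\eva}$ of very good connections. All of these are defined below.

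\begin{thm}[{\cite[Theorem 1.1]{Sh26}}]\label{thm:main}
Suppose that $\assa$ and $\assb$ correspond under \eqref{eq:table}. Then $\cH^{\good}_{\eva}$ is a $\cP^o_{\eva}$-torsor, and
\[
\cH^{\good}_{\eva}\times_{A_{\eva}}^{\cP^o_{\eva}}\hig^{\assa}(C')\cong\con^{\assb}(C)
\]
as stacks over $A_{\eva}$. For every $d\in\bR$, this identifies the semistable loci of parabolic degrees $d$ and $pd$:
\[
\cH^{\good}_{\eva}\times_{A_{\eva}}^{\cP^o_{\eva}}\hig^{\assa,\mathrm{ss}}(C',d)\cong\con^{\assb,\mathrm{ss}}(C,pd).
\]
\end{thm}

The only earlier proof known to us is that of \cite{Sh26}. It obtains regular connections by the method of \cite{Sh18}, which splits an Azumaya algebra away from $q$ and applies Beauville--Laszlo gluing. It then uses the structure theorem of \cite{LS} to pass to an auxiliary stack of connections with zero $p$-curvature and a horizontal Higgs field. That stack is cut into pieces, and each piece is described through a model object whose automorphisms form a parahoric group scheme. Residues and degrees of subbundles are followed through these steps by separate computations.

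Our proof goes directly from one side to the other. Given a very good connection $L$, we send a parabolic connection $(E_x)_{x\in\bR}$ to the parabolic Higgs bundle of horizontal maps
\[
F_x=\mathcal{H}om_\nabla(L,E_{px}).
\]
Let $t$ be a local parameter at $q$, and take tensor products over the spectral curve. The operator $\Delta=\nabla_{t\partial_t}$ on $L^{-1}\otimes E_x$ satisfies $\Delta^p=\Delta$, and its eigenspace decomposition reads
\begin{equation}\label{eq:key}
L^{-1}\otimes E_x=\bigoplus_{i=0}^{p-1}t^{-i}F_{(x+i)/p}.
\end{equation}
This identity holds over any base and in any rank. It recovers $E$ from $F$, its graded pieces give the table, and a count of lengths gives the factor $p$ in the degree. To find $L$, we show that $p$-curvature is a smooth homomorphism from a group of rank one connections to a vector space. Its image is an open subgroup, so it is surjective. The residue theorem then lets us normalize the degrees.

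Besides the definition of $p$-curvature, Riemann--Roch and the residue theorem, we use only general facts about flatness, ampleness and algebraic stacks.

\subsection{Sources of the ideas}
Several ingredients come from \cite{Sh26}. The two functors of Proposition~\ref{prop:cartier} are those of \cite[Theorem 1.3 and Remark 6.6]{Sh26}, where they are shown to be equivalences by comparison with the parahoric construction. The eigenprojectors of $\Delta$ are used in \cite[Lemma 5.5]{Sh26} to build local frames. The series \eqref{eq:r}, the Hecke modifications and the use of the residue theorem in Section~\ref{sec:good} follow \cite[Propositions 2.2, 3.3 and 3.4]{Sh26}. Other forms of parabolic or logarithmic Cartier descent appear in \cite{LS,Wak,Lin,Barz}.

Twisting by a rank one object on the spectral curve is the method of \cite{Gro,CZ}, and the role of multidegree zero was found in \cite{dCGZ}. The $p$-curvature homomorphism on line bundles with connection is studied in \cite[\S4]{OV}. Its smoothness for regular centralizers is proved in \cite[Lemma 3.7]{CZ} and \cite[\S5]{LS}, and the open subgroup argument is applied to a local form of this map in \cite[Appendix A]{CZ}. The statement of Proposition~\ref{prop:H} is essentially known; compare \cite[Theorem 1.1]{dCZ}.

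Our contribution is the observation that \eqref{eq:key} replaces all the intermediate stacks and computations, together with a direct construction of the torsor from the same identity $\Delta^p=\Delta$.

\subsection{Organization of the paper}
Section~\ref{sec:log} constructs regular connections, and Section~\ref{sec:good} shows that the very good ones form a torsor. Section~\ref{sec:par} proves parabolic Cartier descent together with its degree formula. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Logarithmic connections and spectral curves}\label{sec:log}

Throughout, $T$ is an affine $k$-scheme and $K$ is an algebraically closed field containing $k$. The relative Frobenius $\Fr\colon C_T\to C'_T$ is a homeomorphism, so we regard sheaves on the two curves as sheaves on one space and omit $\Fr_*$. Put $\Omega=\omega_C(q)$ and $\Omega'=\omega_{C'}(q')$. A \emph{connection} is a vector bundle $E$ on $C_T$ with an $\cO_T$-linear map $\nabla\colon E\to E\otimes\Omega$ obeying the Leibniz rule. We write $E^\nabla=\ker\nabla$. A \emph{Higgs bundle} is a vector bundle $F$ on $C'_T$ with a linear map $\phi\colon F\to F\otimes\Omega'$.

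\subsection{Charts and $p$-curvature}
A \emph{chart} is an affine open $U\subset C$ with an \'etale function $t\colon U\to\mathbb{A}^1$ whose zero locus is $U\cap\{q\}$. Thus $t$ is a unit if $q\notin U$.

Two charts suffice to cover $C$. Take a chart $U_1$ containing $q$, and choose a rational function $t_2$ such that $t_2-1$ is a local parameter at each of the finitely many points outside $U_1$. Let $U_2\subset C\setminus q$ be the locus where $t_2$ is regular, invertible and \'etale.

On a chart, $dt/t$ trivializes $\Omega$ and its Frobenius twist trivializes $\Omega'$. We use these trivializations without comment. The function $t^p$ is an equation for $q'$, and
\[
\cO_{C_T}=\bigoplus_{i=0}^{p-1}t^i\,\cO_{C'_T}.
\]
The derivation $\theta=t\partial_t$ acts by $i$ on the $i$-th summand, so $\theta^p=\theta$. For a connection we write $\Delta=\nabla_\theta$. Its \emph{residue} is the endomorphism of $E/tE$ induced by $\Delta$. Its \emph{$p$-curvature} \cite[\S5]{Katz} is the $\cO_{C_T}$-linear map $\psi\colon E\to E\otimes\Fr^*\Omega'$ given on each chart by
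\[
\psi=\Delta^p-\Delta .
\]
Suppose that $\psi=0$. The polynomial $z^p-z$ has simple roots, so on each chart
\begin{equation}\label{eq:eigen}
E=\bigoplus_{i\in\bF_p}E^{(i)},\qquad E^{(i)}=\ker(\Delta-i),\qquad tE^{(i)}\subset E^{(i+1)}.
\end{equation}
This is a decomposition of $\cO_{C'_T}$-modules.

\subsection{Spectral curves}\label{sec:spectral}
The Hitchin base is the affine space $A=\bigoplus_{i=1}^nH^0(C',\Omega'^{\otimes i})$. On a chart, a point $f\in A(T)$ is a monic polynomial of degree $n$ over $\cO_{C'_T}$. A Higgs bundle or connection of rank $n$ \emph{lies over $f$} if $\phi$, respectively $\psi$, has characteristic polynomial $f$. Every connection of rank $n$ lies over some $f$ \cite{LP}. Indeed, if $\Delta=\theta+G$ in a local frame, then $[\Delta,\psi]=0$ gives $\theta(\psi)=[\psi,G]$, and hence $\theta\det(z-\psi)=0$.

Fix $f\in A(T)$. Let $S\to C'_T$ be its spectral curve, let $S^{\Fr}=C\times_{C'}S$, and let $W\colon S^{\Fr}\to S$ be the projection, which is a finite flat homeomorphism. We identify quasi-coherent sheaves on $S$ and $S^{\Fr}$ with modules over the direct images $\cB$ and $\cR$ of the structure sheaves. On a chart,
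\[
\cB=\cO_{C'_T}[y]/(f),\qquad \cR=\cO_{C_T}[y]/(f)=\bigoplus_{i=0}^{p-1}t^i\cB,
\]
and $\theta$ extends to a $\cB$-linear derivation of $\cR$ with kernel $\cB$. The functions $y$ glue to the tautological section
\[
\lambda\in V_f:=H^0(C'_T,\cB\otimes\Omega').
\]

\begin{defn}
A \emph{$\cB$-connection} is a connection $E$, of any rank, with an $\cR$-module structure extending its $\cO_{C_T}$-module structure, such that $\nabla$ is $\cB$-linear. It is \emph{invertible} if it is so as an $\cR$-module. It has \emph{$p$-curvature $v\in V_f$} if $\psi$ is multiplication by $v$.
\end{defn}

A Higgs bundle with $f(\phi)=0$ is the same as a vector bundle on $C'_T$ with a $\cB$-module structure. Since $\Delta$ commutes with $\psi$, a connection with $f(\psi)=0$ is the same as a $\cB$-connection with $p$-curvature $\lambda$. By Cayley--Hamilton, this applies to all objects lying over $f$.

Let $L$ be an invertible $\cB$-connection. As $\cR$ is finite over $\cO_{C_T}$, the $\cR$-module $L$ is free locally on $C_T$. The operator $\Delta^p-\Delta$ on $L$ is $\cR$-linear and commutes with $\Delta$, so it is multiplication by a section of $\ker\theta=\cB$. Thus $L$ has a $p$-curvature $\psi(L)\in V_f$.

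If $E$ is a $\cB$-connection with $p$-curvature $v$, the Leibniz rule makes $L^{\pm1}\otimes_{\cR}E$ a $\cB$-connection. Its $p$-curvature is $v\pm\psi(L)$, because
\[
\Delta^p(l\otimes e)=\Delta^pl\otimes e+l\otimes\Delta^pe.
\]

\subsection{Existence of regular connections}
Let $\cH\to A$ be the stack whose objects over $f$ are the invertible $\cB$-connections with $p$-curvature $\lambda$. It is the open substack of the algebraic stack of rank $n$ connections on which the $p$-curvature is regular.

\begin{lemma}\label{lem:lift}
Let $T_0\subset T$ be defined by an ideal $I$ with $I^2=0$. Let $f\in A(T)$ and $v\in V_f$. Every invertible $\cB$-connection $L_0$ over $T_0$ with $p$-curvature $v|_{T_0}$ lifts to one over $T$ with $p$-curvature $v$.
\end{lemma}

\begin{proof}
First work on one chart. It is affine, so the module $L_0$ lifts to an invertible $\cR$-module. Being projective, this module admits a $\cB$-linear connection. After adding a section of $\cR$ to $\Delta$, we may assume that the connection lifts that of $L_0$. Then $\epsilon=\Delta^p-\Delta-v$ lies in $I\cB$. It commutes with $\Delta$ and satisfies $\epsilon^p=0$, so
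\[
(\Delta+\epsilon)^p-(\Delta+\epsilon)=v.
\]
We thus get lifts $L_1,L_2$ with $p$-curvature $v$ on two charts $U_1,U_2$ covering $C$.

On the affine overlap, lift the identity of $L_0$ to a section $u$ of $L_1^{-1}\otimes_{\cR}L_2$. This connection has $p$-curvature zero, so $u-\Delta^{p-1}u$ is horizontal. It still lifts the identity, and is therefore an isomorphism. Use it to glue $L_1$ and $L_2$.
\end{proof}

\begin{prop}\label{prop:H}
The morphism $\cH\to A$ is smooth and surjective.
\end{prop}

\begin{proof}
The morphism is locally of finite type, so smoothness is Lemma~\ref{lem:lift} with $v=\lambda$.

Let $f\in A(K)$, and let $\mathcal{G}$ be the $K$-stack of all invertible $\cB$-connections. It is algebraic and locally of finite type: it classifies rank $n$ connections $E$ with a map $E\to E\otimes\Fr^*\Omega'$ that is horizontal and killed by $f$ (closed conditions) and that makes $E$ invertible over $\cR$ (an open condition).

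View $V_f$ as an affine space over $K$. By Lemma~\ref{lem:lift}, the morphism $\psi\colon\mathcal{G}\to V_f$ is smooth. Hence $\psi(\mathcal{G}(K))$ is a Zariski open subgroup of $V_f$. Its cosets are nonempty open subsets of an irreducible space, so there is only one coset. In particular $\lambda\in\psi(\mathcal{G}(K))$.
\end{proof}

\section{The torsor of very good connections}\label{sec:good}

\subsection{Residues of regular connections}
Let $a_1,\dots,a_s$ be the distinct entries of $\eva$, with multiplicities $n_j$. The subscheme $A_{\eva}\subset A$ is defined by $f|_{q'}=\prod_j(y-a_j)^{n_j}$. For $f\in A_{\eva}(T)$, the fiber of $S^{\Fr}$ over $q$ is the disjoint union of the Cartier divisors
\[
D_j=T\times\Spec k[y]/(y-a_j)^{n_j}.
\]
A \emph{regular lift} of $\eva$ is a tuple $\evc=(c_j)\in k^s$ with $c_j^p-c_j=a_j$. For each regular lift choose $r_{\evc}\in k[y]$ such that, for all $j$,
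\begin{equation}\label{eq:r}
r_{\evc}\equiv c_j-\sum_{m\geq0}(y-a_j)^{p^m}\pmod{(y-a_j)^{n_j}}.
\end{equation}
Then $r_{\evc}(a_j)=c_j$, and $r_{\evc}^p-r_{\evc}=y$ on every $D_j$.

\begin{lemma}\label{lem:res}
The stack $\cH\times_AA_{\eva}$ is the disjoint union of open substacks $\cH_{\evc}$ on which the residue is multiplication by $r_{\evc}(y)$. For $\evm\in\bZ^s$, the modification $L\mapsto L(\sum_jm_jD_j)$ is an isomorphism $\cH_{\evc}\cong\cH_{\evc-\evm}$. Each $\cH_{\evc}\to A_{\eva}$ is smooth and surjective.
\end{lemma}

\begin{proof}
The residue of $L$ is linear over $\cB/t^p\cB=\cR/t\cR$. It is therefore a function $g$ on $\coprod_jD_j$, and $g^p-g=y$. Two solutions of this equation differ by a locally constant $\bF_p$-valued function. So, locally on $T$, we have $g=r_{\evc}(y)$ for a unique $\evc$.

Near $D_j$ the modified sheaf is $t^{-m_j}L$, and $\Delta(t^{-m_j}l)=t^{-m_j}(\Delta-m_j)l$. This proves the second claim. All the $\cH_{\evc}$ are thus isomorphic over $A_{\eva}$, and the last claim follows from Proposition~\ref{prop:H}.
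\end{proof}

In particular, $\cH_{\evc}$ is the stack of regular connections whose residue has eigenvalues $c_j$ with multiplicities $n_j$.

\begin{defn}[{\cite[Definition 3.1]{Sh26}}]
An object $L$ of $\cH_{\evc}$ is \emph{very good} if, at every geometric point of $T$ and for every integral component $Z$ of $S^{\Fr}$,
\[
\deg(L|_Z)+\sum_j\nu(c_j)\deg(D_j|_Z)=0.
\]
\end{defn}

The modification with $m_j=\nu(c_j)$ identifies the very good objects for $\evc$ with those for the unique regular lift whose entries lie in $\ker\sigma$. The stack $\cH^{\good}_{\eva}$ is defined in \cite{Sh26} through these identifications. So from now on we fix the lift $\evc$ with
\[
\sigma(c_j)=0\quad\text{for all }j,
\]
and write $r=r_{\evc}$. Then $\cH^{\good}_{\eva}\subset\cH_{\evc}$ is the locus where $L$ has \emph{multidegree zero}, that is, degree zero on each integral component of each geometric fiber.

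\subsection{The torsor property}
Let $\cP_{\eva}\to A_{\eva}$ be the stack of line bundles $N$ on $S$, and let $\cP^o_{\eva}$ be its multidegree zero locus. The stack $\cP_{\eva}$ acts on $\cH_{\evc}$ by $L\mapsto L\otimes_{\cB}N$, with connection $\nabla\otimes1$.

We use Riemann--Roch in the following form. Let $L$ be a line bundle and $G$ a coherent sheaf on a projective, possibly nonreduced, curve over $K$. Let $\ell_Z(G)$ be the length of $G$ at the generic point of the integral component $Z$. Then
\begin{equation}\label{eq:RR}
\chi(L\otimes G)-\chi(G)=\sum_Z\ell_Z(G)\deg(L|_Z).
\end{equation}
Indeed, both sides are additive in $G$. They agree on skyscraper sheaves and on the sheaves $\cO_Z$, and these generate the Grothendieck group.

\begin{prop}\label{prop:torsor}
The stack $\cH^{\good}_{\eva}$ is a $\cP^o_{\eva}$-torsor over $A_{\eva}$ for the \'etale topology.
\end{prop}

\begin{proof}
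\emph{Step 1: the action is simply transitive.} Let $L_1,L_2\in\cH_{\evc}(T)$ lie over $f$. Then $M=L_1^{-1}\otimes_{\cR}L_2$ has zero $p$-curvature and zero residue. Hence $\Delta M\subset tM$, and \eqref{eq:eigen} gives $M^{(i)}=tM^{(i-1)}$ for $i\neq0$. Therefore
\[
M=\bigoplus_{i=0}^{p-1}t^iM^\nabla=W^*(M^\nabla),
\]
and $M^\nabla$ is invertible over $\cB$ by faithful flatness. Conversely, $(W^*N)^\nabla=N$ for any line bundle $N$ on $S$. So $N\mapsto L_1\otimes_{\cB}N$ is an equivalence between the fibers of $\cP_{\eva}$ and $\cH_{\evc}$ over $f$.

To compare degrees, let $f\in A_{\eva}(K)$. Let $Y$ be an integral component of $S$, and let $Z$ be the integral component of $S^{\Fr}$ above it. For a line bundle $L$ on $S^{\Fr}$, put
\[
\delta_Y(L)=\deg_C(L\otimes_{\cB}\cO_Y)-p\deg_{C'}(\cO_Y),
\]
where the degrees are those of vector bundles on $C_K$ and $C'_K$. Frobenius pullback multiplies degrees by $p$. So \eqref{eq:RR}, applied to $W^*\cO_Y$ and to $\cO_Y$, gives
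\begin{equation}\label{eq:delta}
\delta_Y(L)=\ell_Z(W^*\cO_Y)\deg(L|_Z),\qquad \delta_Y(W^*N)=p\deg(N|_Y).
\end{equation}
The length here is positive. Thus, if $L_1$ is very good, $L_1\otimes_{\cB}N$ is very good exactly when $N$ has multidegree zero.

\emph{Step 2: the geometric fibers are nonempty.} By Lemma~\ref{lem:res} there is some $L\in\cH_{\evc}(K)$ over $f$. The bundle $G=L\otimes_{\cB}\cO_Y$ inherits a connection with residue $r(y)$. The eigenvalues of this residue are among the $c_j$, so its trace lies in $\ker\sigma$.

Apply the residue theorem to $\nabla e/e$, where $e$ is a nonzero rational section of $\det G$. It shows that the same trace equals $-\deg G$ in $K$. Since $\bF_p\cap\ker\sigma=0$, the prime $p$ divides $\deg G$, and hence divides $\delta_Y(L)$.

Choose a line bundle $N$ on $S$ with $\deg(N|_Y)=-\delta_Y(L)/p$ for all $Y$. Such a bundle exists on $S_{\mathrm{red}}$, by taking a divisor supported at smooth points, and it lifts to $S$ because coherent $H^2$ vanishes on a curve. By \eqref{eq:delta}, $L\otimes_{\cB}N$ is very good.

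\emph{Step 3: local sections exist.} The pullback $H$ of $\cO_C(q)$ to $S^{\Fr}$ has degree between $1$ and $n$ on each $Z$. So $L$ has multidegree zero if and only if both $H\otimes L^{n}$ and $H\otimes L^{-n}$ have positive degree on each $Z$, that is, are fiberwise ample. This is an open condition on the base \cite[9.6.4]{EGA}. By Lemma~\ref{lem:res} and Step 2, the morphism $\cH^{\good}_{\eva}\to A_{\eva}$ is smooth and surjective. It therefore has sections \'etale locally.
\end{proof}

\section{Parabolic structures and Cartier descent}\label{sec:par}

\subsection{Parabolic objects as filtered sheaves}\label{sec:filtered}
We use the standard description by filtered sheaves \cite{Sim,BY}. A \emph{parabolic bundle} on $C_T$ is a decreasing family $(E_x)_{x\in\bR}$ of vector bundles inside $E_0(*q)$ such that:
\begin{enumerate}
\item $E_{x+1}=E_x(-q)$;
\item $x\mapsto E_x$ is a left continuous step function with finitely many jumps in $[0,1)$;
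\item $\gr_xE=E_x/E_{x+\varepsilon}$, for small $\varepsilon>0$, is locally free over $\cO_T$.
\end{enumerate}
The \emph{weights} are the jumps $x\in[0,1)$, counted with multiplicity $\on{rk}\gr_xE$. The usual flag in $E_0|_q$ consists of the $E_x/E_1$ for $0\leq x\leq1$. Parabolic bundles on $C'_T$ are defined in the same way. Morphisms, connections and Higgs fields are required to respect every step of the filtration.

A parabolic Higgs bundle $F$ has \emph{type} $\assa$ if, for every $\alpha\in[0,1)$, its residue on $\gr_\alpha F$ has characteristic polynomial $\prod(z-a)$. The product runs over the pairs $(a,\alpha)$ of the assignment that have weight $\alpha$. The type of a parabolic connection is defined likewise. These conditions define $\hig^{\assa}(C')$ and $\con^{\assb}(C)$.

We will use the spectral mapping theorem over an arbitrary base. If $\rho$ is an endomorphism of a vector bundle on $T$ and $g\in k[y]$, then
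\begin{equation}\label{eq:mapping}
\det(z-\rho)=\prod_l(z-u_l)\quad\Longrightarrow\quad\det(z-g(\rho))=\prod_l(z-g(u_l)).
\end{equation}
This holds because $\det(z-g(\rho))$ is the resultant in $y$ of $\det(y-\rho)$ and $z-g(y)$. Taking $g=y^p-y$ shows that $\con^{\assb}(C)$, like $\hig^{\assa}(C')$, lies over $A_{\eva}$.

Over $K$, the parabolic degree is
\[
\pardeg E=\deg E_0+\sum_{x\in[0,1)}x\dim\gr_xE=\int_{-1}^0\deg E_x\,dx,
\]
and the slope is $\mu(E)=\pardeg E/\on{rk}E$. A parabolic connection or Higgs bundle $E$ is \emph{semistable} if $\mu(G)\leq\mu(E)$ for all nonzero invariant subbundles $G$, equipped with the induced filtration $G_x=E_x\cap G_0(*q)$. By the integral formula, saturating a subobject cannot lower its slope. So we may equally test the inequality on all injective morphisms $G\to E$ from nonzero parabolic connections, respectively Higgs bundles. In families, semistability and degree are tested at geometric points.

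\subsection{Cartier descent}

\begin{prop}\label{prop:cartier}
The rule $F_x=(M_{px})^\nabla$ is a rank preserving equivalence from parabolic connections $M$ on $C_T$ with zero $p$-curvature to parabolic bundles $F$ on $C'_T$. Its inverse $F\mapsto F^\sharp$ commutes with base change and is given on a chart by
\begin{equation}\label{eq:sharp}
F^\sharp_x=\bigoplus_{i=0}^{p-1}t^{-i}F_{(x+i)/p}\subset(\Fr^*F_0)(*q),
\end{equation}
with $\Delta$ acting by $-i$ on the $i$-th summand. If $T=\Spec K$, then
\[
\pardeg F^\sharp=p\pardeg F.
\]
\end{prop}

\begin{proof}
Let $F$ be a parabolic bundle. The sheaf $(\Fr^*F_0)(*q)$ carries the canonical connection, for which $F_0(*q')$ is horizontal. On a chart it equals $\bigoplus_{i=0}^{p-1}t^{-i}F_0(*q')$, so \eqref{eq:sharp} defines a subsheaf preserved by $\Delta$.

Since $F_{x+1}=t^pF_x$, the summand $t^{-i}F_{(x+i)/p}$ depends only on $i$ modulo $p$. Shifting $i$ by one gives
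\[
tF^\sharp_x=F^\sharp_{x+1}\subset F^\sharp_x.
\]
Hence $F^\sharp_x$ is an $\cO_{C_T}$-module. It therefore equals $\sum_i(\Fr^*F_{(x+i)/p})(iq)$, which does not depend on the chart.

By \eqref{eq:sharp}, $F^\sharp_x$ is finite locally free over $\cO_{C'_T}$ and commutes with base change. As an $\cO_{C_T}$-module it is thus finitely presented and $T$-flat with torsion free fibers, so it is a vector bundle. Its graded pieces are
\begin{equation}\label{eq:gr}
\gr_xF^\sharp=\bigoplus_{i=0}^{p-1}t^{-i}\gr_{(x+i)/p}F.
\end{equation}
So $F^\sharp$ is a parabolic connection with zero $p$-curvature, of the same rank as $F$. The summand $i=0$ gives $(F^\sharp_{px})^\nabla=F_x$.

Conversely, let $M$ have zero $p$-curvature and put $F_x=(M_{px})^\nabla$. By \eqref{eq:eigen}, on a chart $F_x$ and $\gr_xF$ are direct summands of $M_{px}$ and $\gr_{px}M$. They are thus locally free over $\cO_{C'_T}$ and $\cO_T$ respectively. Also $F_{x+1}=t^pF_x$, so $F$ is a parabolic bundle. The bijection $t^i\colon M_x\to M_{x+i}$ raises the eigenvalues of $\Delta$ by $i$, whence
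\[
M_x^{(-i)}=t^{-i}(M_{x+i})^\nabla=t^{-i}F_{(x+i)/p}.
\]
Summing over $i$ shows that the natural horizontal map $(\Fr^*F_0)(*q)\to M_0(*q)$ carries $F^\sharp_x$ isomorphically onto $M_x$.

Finally, let $T=\Spec K$. On a chart, $\Fr^*F_0=F_0\oplus\bigoplus_{i=1}^{p-1}t^{-i}F_1$, so
\[
F^\sharp_0/\Fr^*F_0\cong\bigoplus_{i=1}^{p-1}F_{i/p}/F_1.
\]
A weight $\alpha$ of $F$ contributes to the $i$-th summand exactly when $i\leq p\alpha$. Hence $\deg F^\sharp_0=p\deg F_0+\sum_\alpha\lfloor p\alpha\rfloor$, with weights counted with multiplicity. By \eqref{eq:gr}, the weights of $F^\sharp$ are the numbers $p\alpha-\lfloor p\alpha\rfloor$. Adding them gives the degree formula.
\end{proof}

\section{The correspondence for semistable parabolic connections}\label{sec:proof}

\subsection{The equivalence attached to a very good connection}
Fix $f\in A_{\eva}(T)$ and $L\in\cH^{\good}_{\eva}(T)$ over $f$. If $F$ is a parabolic Higgs bundle with $f(\phi)=0$, then each $F_x$ is a $\cB$-module, so each $F^\sharp_x$ is a $\cB$-connection. Define
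\[
\Phi_L(F)_x=L\otimes_{\cR}F^\sharp_x.
\]
This is a parabolic connection, since $L$ is free over $\cR$ locally on $C_T$.

\begin{prop}\label{prop:local}
The functor $\Phi_L$ is a rank preserving equivalence from parabolic Higgs bundles with $f(\phi)=0$ to parabolic connections with $f(\psi)=0$, all ranks being allowed. Let $E=\Phi_L(F)$.
\begin{enumerate}
\item $F$ lies over $f$ if and only if $E$ does.
\item $F$ has type $\assa$ if and only if $E$ has type $\assb$.
\item If $T=\Spec K$, then $\pardeg E=p\pardeg F$, and $F$ is semistable if and only if $E$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Both functors in Proposition~\ref{prop:cartier} transport $\cB$-actions. So $F\mapsto F^\sharp$ is an equivalence onto parabolic $\cB$-connections with $p$-curvature $0$. Tensoring with $L$ takes these to parabolic $\cB$-connections with $p$-curvature $\lambda$, and tensoring with $L^{-1}$ undoes it. By \S\ref{sec:spectral}, this proves the first assertion.

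(1) Away from $q$ we have $E_0=L\otimes_{\cB}F_0$, and a local generator of $L$ identifies $\psi$ with $\Fr^*\phi$. The two characteristic polynomials thus agree away from $q$. They agree everywhere because $t$ is not a zero divisor.

(2) Fix $\beta\in[0,1)$. For $0\leq i<p$, put $\alpha_i=(\beta+i)/p$ and let $\rho_i$ be the residue of $\phi$ on $\gr_{\alpha_i}F$. Every element of $[0,1)$ equals $\alpha_i$ for exactly one pair $(\beta,i)$.

Working locally on $T$, choose a generator of $L/tL$ over $\cR/t\cR$. The residue of $L$ is $r(y)$. So \eqref{eq:gr} identifies the residue of $\nabla$ on $\gr_\beta E$ with $\bigoplus_iR_i$, where
\begin{equation}\label{eq:Ri}
R_i=r(\rho_i)-i,\qquad\text{and hence}\qquad\rho_i=R_i^p-R_i.
\end{equation}
Let $P_i$ be the characteristic polynomial of $R_i$. Let $Q_i=\prod(z-b)$, where the product runs over the pairs $(b,\beta)$ of $\assb$ with weight $\beta$ and $\nu(b)=-i$. The table \eqref{eq:table} matches these pairs with the pairs $(a,\alpha_i)$ of $\assa$. Since $r(a_j)=c_j\in\ker\sigma$, it does so by the rules
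\[
b=r(a)-i,\qquad a=b^p-b.
\]
By \eqref{eq:mapping} and \eqref{eq:Ri}, the condition that $\assa$ imposes on $\gr_{\alpha_i}F$ is therefore equivalent to $P_i=Q_i$. The condition that $\assb$ imposes on $\gr_\beta E$ is $\prod_iP_i=\prod_iQ_i$.

It remains to see that the last equality forces $P_i=Q_i$ for all $i$. At every geometric point of $T$, the roots of $P_i$ and $Q_i$ lie in $\{c_1-i,\dots,c_s-i\}$. These $p$ sets are disjoint, so $P_i$ and $Q_{i'}$ generate the unit ideal of $\cO_T[z]$ whenever $i\neq i'$. Thus $P_i$ and $Q_i$ divide each other. Being monic, they are equal.

(3) Since $L$ has multidegree zero, \eqref{eq:RR} gives $\deg E_x=\deg F^\sharp_x$ for all $x$. By Proposition~\ref{prop:cartier}, $\pardeg E=p\pardeg F$. So $\Phi_L$ multiplies slopes by $p$, in every rank. Subobjects of $F$ and $E$ again satisfy $f(\phi)=0$ and $f(\psi)=0$. The formulas for $\Phi_L$ and its inverse show that both preserve injective morphisms. By \S\ref{sec:filtered}, the two semistability conditions are equivalent.
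\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The torsor property is Proposition~\ref{prop:torsor}. By Proposition~\ref{prop:local}(1) and (2), the rule $(L,F)\mapsto\Phi_L(F)$ defines a morphism of $A_{\eva}$-stacks
\[
\cH^{\good}_{\eva}\times_{A_{\eva}}\hig^{\assa}(C')\longrightarrow\con^{\assb}(C).
\]
A line bundle $N\in\cP^o_{\eva}$ acts on parabolic Higgs bundles by $F_x\mapsto N\otimes_{\cB}F_x$, and $(N\otimes_{\cB}F)^\sharp=N\otimes_{\cB}F^\sharp$ by \eqref{eq:sharp}. Associativity of the tensor product gives isomorphisms
\[
\Phi_{L\otimes N}(F)\cong\Phi_L(N\otimes F),
\]
compatible with tensor products in $N$. The morphism therefore descends to
\[
\Phi\colon\cH^{\good}_{\eva}\times_{A_{\eva}}^{\cP^o_{\eva}}\hig^{\assa}(C')\longrightarrow\con^{\assb}(C).
\]

Whether $\Phi$ is an isomorphism can be checked \'etale locally on $A_{\eva}$, where the torsor has a section $L$. Such a section identifies the source with the base change of $\hig^{\assa}(C')$, and it identifies $\Phi$ with $\Phi_L$. The latter is an isomorphism by Proposition~\ref{prop:local}.

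By Proposition~\ref{prop:local}(3), for any $L$, the connection $\Phi_L(F)$ is semistable of parabolic degree $pd$ exactly when $F$ is semistable of parabolic degree $d$. Hence $\hig^{\assa,\mathrm{ss}}(C',d)$ is preserved by $\cP^o_{\eva}$, and its twist is the preimage of $\con^{\assb,\mathrm{ss}}(C,pd)$ under $\Phi$.
\end{proof}

\end{document}
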